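# Productivity and confluence of the linear infinitary λ-calculus $\ell\Lambda_\infty^{\mathsf{4S}}$ by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago proved that the untyped infinitary calculus $\ell\Lambda_\infty^{\mathsf{4S}}$ terminates at each depth, normalises, and is confluent for infinitary reduction. We give a short proof of all three statements. Reduction never decreases the depth of a node, so it acts on terms truncated at any fixed depth. On these finite trees it decreases a multiset and is locally confluent. Newman's lemma then determines every truncation of the infinite normal form.

## 1. Introduction

The calculus $\ell\Lambda_\infty^{\mathsf{4S}}$ of Dal Lago [1] has two kinds of boxes. Inductive boxes ${\downarrow}M$ follow the discipline of soft linear logic [2]. Coinductive boxes ${\uparrow}M$ support guarded recursion, and *depth* counts only these. We write $\to$ for one-step reduction, $\Rightarrow$ for infinitary reduction, and $M|_n$ for the truncation of $M$ at depth $n$. Section 2 gives the definitions.

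**Theorem.** *Let $M$ be a term of $\ell\Lambda_\infty^{\mathsf{4S}}$, finite or infinite, open or closed.*

1. **Productivity.** *For every $n$, every sequence $M\to M_1\to M_2\to\cdots$ has only finitely many steps at depth less than $n$.*
2. **Normalisation.** *There is exactly one normal form $\mathrm{nf}(M)$ with $M\Rightarrow \mathrm{nf}(M)$, and it is a term.*
3. **Confluence.** *If $M\Rightarrow N$, then $N$ is a term and $N\Rightarrow\mathrm{nf}(M)$. In particular, if $M\Rightarrow N$ and $M\Rightarrow L$, there is a term $P$ with $N\Rightarrow P$ and $L\Rightarrow P$.*
4. **Causality.** *$\mathrm{nf}(M)|_n$ depends only on $M|_n$.*

### Previous results

Parts 1–3 contain the main results of [1, §4]: the Fundamental Lemma, the Normalisation and Strong Confluence Theorems, and uniqueness of normal forms. The Fundamental Lemma is stated there for steps at one fixed depth. Part 4 makes precise a remark in [1] about stream functions.

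To my knowledge, the proof in [1] is the only previous proof for this calculus. There are several related results:

- Baillot and Mogbil [3] prove confluence of the finite soft λ-calculus from termination and local confluence.
- Ketema and Simonsen [4] prove a general confluence theorem for fully-extended orthogonal infinitary higher-order systems, modulo hypercollapsing subterms.
- Czajka [5] and Cerda and Vaux Auclair [6] give new confluence proofs for ordinary infinitary λ-calculi extended with rules that send meaningless terms to $\bot$.
- Recent results on strong convergence and productivity [7, 8] concern different, typed calculi.

### What is new

The contribution is the proof. It replaces the eighteen auxiliary lemmas and propositions of [1, §4] by four lemmas.

| Task | In [1] | Here |
|---|---|---|
| Reducts are terms | Five substitution lemmas | An occurrence criterion (Lemma 1), checked in Lemma 2(b) |
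| Termination | Parametrised weights, a duplicability factor and its monotonicity, five weighted substitution estimates | One multiset (Lemma 2(c)) |
| Confluence | Two substitution lemmas for infinitary reduction, non-interference, postponement, confluence at depth 0, corecursive completion of the diagram | Local confluence of truncations (Lemmas 2(a) and 3), and finite approximation (Lemma 4) |

We never substitute into, compose, postpone or commute infinitary reductions. Coinduction on $\Rightarrow$ is used once, to observe that $M\Rightarrow\mathrm{nf}(M)$.

The ingredients have precedents. Truncation is standard in infinitary rewriting [9]. Normalisation up to a given modal depth appears in work on typed guarded recursion [10, 11]. The principle that copying must consume a box is Lafont's [2]. Deriving infinitary confluence through a unique normal form is also the strategy of [5].

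We use no lemma of [1]. Apart from König's lemma, we use two textbook facts.

- **Multiset order** [12]. Consider finite multisets over a well-founded order. Say that a multiset *decreases* if we remove at least one element and add finitely many elements, each smaller than some removed element. There is no infinite sequence of decreases.
- **Newman's lemma** [13]. Suppose that a relation has no infinite chain, and that any two one-step reducts of an element have a common reduct in finitely many steps. Then every element reduces to exactly one irreducible element.

## 2. The calculus

The definitions are those of [1], in compressed notation.

### Preterms and reduction

*Preterms* are the finite or infinite trees given by
$$M ::= x \mid MM \mid \lambda x.M \mid \lambda{\downarrow}x.M \mid \lambda{\uparrow}x.M \mid {\downarrow}M \mid {\uparrow}M .$$
We work up to α-conversion: a bound occurrence is a pointer to its binder, and fresh names are always available.

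Let $e$ range over $\varepsilon,\downarrow,\uparrow$, where $\varepsilon$ is the empty word. The three reduction rules, applicable in any context, are
$$(\lambda ex.B)(eA)\ \to\ B\{A/x\}.$$
A preterm is a *normal form* if it has no redex.

The *level* of a node is the word over $\{\downarrow,\uparrow\}$ formed by the boxes strictly above it, read from the root. Its *depth* is the number of letters $\uparrow$ in its level. The application node, the binder and the box $e$ (if any) of a redex all have the same depth, called the depth of the step. The *relative level* of a bound occurrence is the word of boxes between its binder and itself.

The *truncation* $M|_n$ replaces every maximal subtree rooted at depth $n$ by a new constant $\bot$. Thus $M|_0=\bot$, and $M|_n$ records exactly the nodes of depth less than $n$.

### Infinitary reduction

A *frame* is a finite context given by
$$F ::= x \mid FF \mid \lambda ex.F \mid {\downarrow}F \mid {\uparrow}\square .$$
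Filling its holes may capture variables. The relation $\Rightarrow$ is the largest relation such that $M\Rightarrow N$ implies
$$M\to^* F[M_1,\dots,M_k],\qquad N=F[N_1,\dots,N_k],\qquad M_i\Rightarrow N_i\ \ (1\le i\le k) \tag{1}$$
for some frame $F$ with $k\ge0$ holes and some preterms $M_i,N_i$.

In [1] this definition uses an auxiliary relation $\leadsto$. Its inductive rules are one for each production of the frame grammar, so collecting consecutive uses of them gives (1).

### Terms

An *environment* $\Gamma$ is a set of patterns $x$, ${\downarrow}x$, $\#x$, ${\uparrow}x$, ${\updownarrow}x$, with at most one pattern for each variable. In the rules below:

- $\Upsilon,\Pi$ contain only patterns $x$ and ${\downarrow}x$;
- $\Sigma$ contains only patterns of the other three forms;
- $\Theta,\Xi,\Psi,\Phi$ are sets of variables.

The axioms are
$$\Sigma,x\vdash x,\qquad \Sigma,\#x\vdash x,\qquad \Sigma,{\updownarrow}x\vdash x,$$
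and the other rules are
$$\frac{\Upsilon,\Sigma\vdash M\qquad \Pi,\Sigma\vdash N}{\Upsilon,\Pi,\Sigma\vdash MN}\qquad
\frac{\Gamma,ex\vdash M}{\Gamma\vdash\lambda ex.M}\qquad
\frac{\Gamma,\#x\vdash M}{\Gamma\vdash\lambda{\downarrow}x.M}$$

$$\frac{\Xi,{\uparrow}\Psi,{\updownarrow}\Phi\vdash M}{\#\Theta,{\downarrow}\Xi,{\uparrow}\Psi,{\updownarrow}\Phi\vdash{\downarrow}M}\qquad
\frac{{\updownarrow}\Psi,{\updownarrow}\Phi\vdash M}{\#\Theta,{\uparrow}\Psi,{\updownarrow}\Phi\vdash{\uparrow}M}.$$

A derivation may be infinite, provided every infinite branch uses the last rule infinitely often. A *term* is a preterm $M$ such that some judgment $\Gamma\vdash M$ is derivable.

Our first lemma removes environments from the rest of the argument. Its forward direction is the informal reading of the rules given in [1].

**Lemma 1.** *A preterm is a term if and only if it satisfies the following two conditions.*

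**(F)** *It has finitely many nodes at each depth.*

**(B)** *Each of its binders $\lambda ex$ is of one of three kinds:*

- *linear: $e\in\{\varepsilon,\downarrow\}$, and $x$ occurs exactly once, at relative level $e$;*
- *soft: $e={\downarrow}$, and every occurrence of $x$ has relative level $\varepsilon$;*
- *guarded: $e={\uparrow}$, and every occurrence of $x$ has $\uparrow$ in its relative level.*

*In particular, subtrees of terms are terms.*

*Proof.* A tree of rule instances with conclusion $\Gamma\vdash M$ has the same shape as $M$. By König's lemma, the condition on its infinite branches is equivalent to (F).

Say that $\Gamma$ *fits* $M$ if it declares all free variables of $M$ and each of its patterns is respected as follows.

| Pattern | Free occurrences of $x$ in $M$ |
|---|---|
| $x$ | exactly one, at level $\varepsilon$ |
| ${\downarrow}x$ | exactly one, at level $\downarrow$ |
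| $\#x$ | all at level $\varepsilon$ |
| ${\uparrow}x$ | all at positive depth |
| ${\updownarrow}x$ | unrestricted |

Suppose $\Gamma\vdash M$ is derivable. Each variable occurrence is declared in its axiom, and only binders introduce variables as we move towards the axioms. So $\Gamma$ declares all free variables. Now follow a pattern of $\Gamma$ towards the axioms.

- A pattern $x$ enters exactly one premise of each application and cannot meet a box. By (F) it reaches an axiom, which must be an axiom for $x$.
- A pattern ${\downarrow}x$ also follows a single path. It can meet neither an axiom nor an $\uparrow$-box, so it meets a $\downarrow$-box and becomes $x$.
- A pattern $\#x$ is dropped at every box.
- A pattern ${\uparrow}x$ cannot justify an occurrence until an $\uparrow$-box has turned it into ${\updownarrow}x$.

Hence $\Gamma$ fits $M$. Applying this to the premises of the abstraction rules gives (B).

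Conversely, suppose $M$ satisfies (F) and (B), and $\Gamma$ fits $M$. Then $\Gamma\vdash M$ is the conclusion of a rule whose premises again fit:

- At a variable, fitting forces the judgment to be an axiom.
- At an application, send each pattern $x$ or ${\downarrow}x$ to the side containing its occurrence.
- At an abstraction, (B) supplies the new pattern.
- At a box, $\Gamma$ has no pattern $x$, and its $\#$-variables do not occur. At an $\uparrow$-box it has no pattern ${\downarrow}x$ either. So the box rule applies, and its premise fits.

Iterating this from $\Gamma={\updownarrow}FV(M)$ builds a derivation. ∎

We have allowed infinite environments. If they are required to be finite, add "finitely many free variables" to Lemma 1. Nothing else changes, because $\to$ creates no free variables, and by Lemma 4(a) neither does $\Rightarrow$.

## 3. One reduction step

Let $M$ be a term, and consider a step at level $u$ and depth $d$:
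$$M=C[(\lambda ex.B)(eA)]\ \to\ N=C[B\{A/x\}].$$
The step deletes the application node, the binder, the box $e$ (if any) and the occurrences of $x$. All other nodes outside $A$ keep their levels. Each node of $A$ is replaced by one copy for each occurrence of $x$. If that occurrence has relative level $w$, the level changes by
$$u\,e\,v\ \longmapsto\ u\,w\,v, \tag{2}$$
where $v$ is the level of the node within $A$. By (B) there are three cases.

- If $x$ is linear, there is one copy, and $w=e$.
- If $x$ is soft, then $e={\downarrow}$ and $w=\varepsilon$.
- If $x$ is guarded, then $e={\uparrow}$ and $w$ contains $\uparrow$.

In each case, **a copy is at least as deep as its original**.

Fix $n$. A node of depth $k<n$ lying under $i$ inductive boxes has *rank* $(n-k,\,i)$. Order ranks lexicographically. Let $\mu_n(M)$ be the multiset of ranks of the nodes of $M$ of depth less than $n$. It is finite by (F), and it depends only on $M|_n$.

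**Lemma 2.** *For the step above and every $n$:*

**(a)** *If $d\ge n$, then $N|_n=M|_n$. If $d<n$, then $N|_n$ is finite and is determined by $M|_n$ and the position of the redex.*

**(b)** *$N$ is a term.*

**(c)** *If $d<n$, then $\mu_n$ decreases from $M$ to $N$.*

*Proof.* (a) If $d\ge n$, the step takes place in a subtree that truncation removes. If $d<n$, the redex is still a redex in the finite tree $M|_n$. Contract it there, obtaining a finite tree $T$. This tree is $N$ with some subtrees replaced by $\bot$. Every $\bot$ in $M|_n$ has depth $n$, so by (2) every $\bot$ in $T$ has depth at least $n$. Hence $N|_n=T|_n$.

(b) Condition (F) follows from (a). For (B), note that each binder of $N$ comes from a binder of $M$; call its variable $y$. Substitution avoids capture. So the number and relative levels of the occurrences of $y$ can change only if its binder is above the redex, $y$ occurs in $A$, and $x$ is not linear. In that case $e\ne\varepsilon$, and the occurrences of $y$ in $A$ change relative level from $u'ev$ to $u'wv$, where $u'$ is a suffix of $u$.

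If $y$ is guarded, it stays guarded, since depths do not decrease. Otherwise $y$ is unguarded and has an occurrence at the nonempty relative level $u'ev$. By (B), its binder is $\lambda{\downarrow}y$, this is its only occurrence, and $u'ev={\downarrow}$. Thus $u'=v=\varepsilon$ and $x$ is soft. Every copy of the occurrence has relative level $\varepsilon$, so $y$ is soft in $N$.

(c) The multiset $\mu_n(N)$ is finite by (a). The step removes the application node, whose rank has first component $n-d$. Surviving nodes outside $A$ keep their ranks. For the nodes of $A$:

- If $x$ is linear, they keep their ranks.
- If $x$ is soft, they are replaced by copies at the same depth under one fewer inductive box. Each counted copy has smaller rank than its removed original.
- If $x$ is guarded, they are replaced by copies of depth greater than $d$. Each counted copy has smaller rank than the removed application node. ∎

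## 4. Reduction of truncations

Both hypotheses of Newman's lemma fail for $\to$ on terms.

- For $W=\lambda{\uparrow}x.{\uparrow}(x\,{\uparrow}x)$ we have $W\,{\uparrow}W\to{\uparrow}(W\,{\uparrow}W)$, so $\to$ does not terminate.
- Let $S$ be the infinite term with $S={\uparrow}(xS)$, and let $A=(\lambda z.z)y$. The two one-step reducts of $(\lambda{\uparrow}x.S)({\uparrow}A)$ cannot be joined in finitely many steps, because $S\{A/x\}$ contains infinitely many copies of $A$.

Truncation restores both hypotheses. On the set of $n$-truncations of terms, put
$$M|_n\ \rhd_n\ N|_n\quad\text{whenever $M$ is a term and $M\to N$ at depth less than $n$.}$$
Lemma 2(a,b) gives two facts for every term $M$.

- **Projection.** If $M\to^*N$, then $M|_n\rhd_n^*N|_n$.
- **Lifting.** If $M|_n\rhd_n T$, then $T=N|_n$ for some step $M\to N$ at depth less than $n$.

To see lifting, note that the given step comes from a redex of depth less than $n$ in a term with the same truncation as $M$. Then $M$ has a redex at the same position, and Lemma 2(a) applies.

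**Lemma 3.** *For every term $M$, the tree $M|_n$ reduces by $\rhd_n$ to exactly one irreducible tree, denoted $\nu_n(M)$.*

*Proof.* By Lemma 2(c), $\rhd_n$ terminates. By Newman's lemma it remains to check local confluence. By lifting and projection, it suffices to show that if $M\to N_1$ and $M\to N_2$, then $N_1$ and $N_2$ reduce in finitely many steps to terms with the same $n$-truncation.

This is immediate if the two redexes are equal or disjoint. Otherwise write $M=C[(\lambda ex.B)(eA)]$, displaying the outer redex, and say $N_1=C[B\{A/x\}]$. The other step is in $B$ or in $A$.

*The other step is $B\to B'$.* Both $N_1$ and $N_2$ reduce in one step to $C[B'\{A/x\}]$. For $N_1$ this is the usual identity
$$P\{Q/y\}\{A/x\}=P\{A/x\}\{Q\{A/x\}/y\}\qquad(y\ne x,\ y\notin FV(A)),$$
which holds node by node for infinite trees too.

*The other step is $A\to A'$.* Then $N_2\to C[B\{A'/x\}]$. By (F), only finitely many copies of $A$ in the term $N_1$ are rooted at depth less than $n$. Reduce each of these to $A'$. The result has the same $n$-truncation as $C[B\{A'/x\}]$. ∎

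## 5. Passing to the limit

**Lemma 4.** *Let $M$ be a term and $M\Rightarrow N$.*

**(a)** *For every $n$ there is a term $L_n$ with $M\to^*L_n$ and $L_n|_n=N|_n$.*

**(b)** *$N$ is a term.*

*Proof.* (a) By Lemma 2(b), anything reached from a term in finitely many steps is a term. We use induction on $n$, for all $M$ and $N$ at once. For $n=0$ take $L_0=M$. For $n+1$, decompose $M\Rightarrow N$ as in (1). The induction hypothesis gives $M_i\to^*K_i$ with $K_i|_n=N_i|_n$. Since $F$ has finitely many holes, $M\to^*F[K_1,\dots,K_k]$. Every hole has depth 1, so this term has the same $(n+1)$-truncation as $N$.

(b) Condition (F) follows from (a). For (B), take a binder of $N$ at depth $d$. It is also a binder of each term $L_n$ with $n>d$, and has the same occurrences there at depths less than $n$.

If it is a $\lambda{\uparrow}$-binder, it has no occurrence of depth $d$ in $L_{d+1}$, hence none in $N$. So it is guarded.

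Otherwise it has no occurrence of depth greater than $d$ in any of these $L_n$, hence none in $N$. Its occurrences in $N$ are therefore exactly those in $L_{d+1}$, at the same relative levels. So it is linear or soft. ∎

### Proof of the Theorem

**Productivity.** By Lemma 2, all the $M_i$ are terms, steps at depth less than $n$ decrease $\mu_n$, and all other steps leave $\mu_n$ unchanged. This proves part 1.

**Existence of a normal form.** By part 1, for each term $M$ we can choose a finite reduction to a term with no redex at depth 0. By (F), that term has the form $F[M_1,\dots,M_k]$ for a frame $F$ and terms $M_i$. Define
$$\mathrm{nf}(M)=F[\mathrm{nf}(M_1),\dots,\mathrm{nf}(M_k)].$$
This defines a preterm, since each unfolding of the equation fixes one more depth.

The pairs $(M,\mathrm{nf}(M))$ form a relation satisfying (1). Hence $M\Rightarrow\mathrm{nf}(M)$, and $\mathrm{nf}(M)$ is a term by Lemma 4(b).

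If $\mathrm{nf}(M)$ had a redex, its application node, binder and box (if any) would lie in a single one of the chosen frames. They would then form a depth-0 redex in the term from which that frame was taken, contrary to our choice. So $\mathrm{nf}(M)$ is a normal form.

**Uniqueness and causality.** If $M\Rightarrow N$, then Lemma 4 and projection give $M|_n\rhd_n^*N|_n$. By Lemma 3,
$$M\Rightarrow N\quad\text{implies}\quad \nu_n(M)=\nu_n(N)\ \text{ for all } n. \tag{3}$$
Now let $P$ be any normal form with $M\Rightarrow P$. It is a term by Lemma 4(b), and $P|_n$ is irreducible by lifting. So (3) gives
$$P|_n=\nu_n(M)\quad\text{for all } n. \tag{4}$$
A preterm is determined by its truncations, so $P$ is unique. This proves part 2. Since $\nu_n(M)$ depends only on $M|_n$, it also proves part 4.

**Confluence.** Let $M\Rightarrow N$. Then $N$ is a term by Lemma 4(b), so $N\Rightarrow\mathrm{nf}(N)$. By (3) and (4),
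$$\mathrm{nf}(N)|_n=\nu_n(N)=\nu_n(M)=\mathrm{nf}(M)|_n\quad\text{for all } n.$$
Hence $\mathrm{nf}(N)=\mathrm{nf}(M)$, which proves part 3. ∎

## References

1. U. Dal Lago. Infinitary lambda calculi from a linear perspective. *LICS 2016*, 447–456. Long version: arXiv:1604.08248. Section numbers refer to the long version.
2. Y. Lafont. Soft linear logic and polynomial time. *Theoretical Computer Science* 318 (2004), 163–180.
3. P. Baillot and V. Mogbil. Soft lambda-calculus: a language for polynomial time computation. *FoSSaCS 2004*. arXiv:cs/0312015.
4. J. Ketema and J. G. Simonsen. Infinitary combinatory reduction systems: confluence. *Logical Methods in Computer Science* 5(4:3), 2009.
5. Ł. Czajka. A new coinductive confluence proof for infinitary lambda calculus. *Logical Methods in Computer Science* 16(1), 2020. arXiv:1808.05481.
6. R. Cerda and L. Vaux Auclair. Finitary simulation of infinitary β-reduction via Taylor expansion, and applications. *Logical Methods in Computer Science* 19(4), 2023. arXiv:2211.05608.
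7. S. Berardi, U. de' Liguoro, D. Kimura and D. Osorio-Valencia. An infinitary lambda calculus with global trace condition (extended abstract). arXiv:2606.23573, 2026.
8. R. Cerda and U. Dal Lago. Staying productive under the palm trees: on graded coeffect typing in the tropical semiring. arXiv:2608.02596, 2026.
9. J. R. Kennaway, J. W. Klop, M. R. Sleep and F.-J. de Vries. Infinitary lambda calculus. *Theoretical Computer Science* 175 (1997), 93–125.
10. P. Severi and F.-J. de Vries. Pure type systems with corecursion on streams: from finite to infinitary normalisation. *ICFP 2012*.
11. A. Abel and A. Vezzosi. A formalized proof of strong normalization for guarded recursive types. *APLAS 2014*.
12. N. Dershowitz and Z. Manna. Proving termination with multiset orderings. *Communications of the ACM* 22 (1979), 465–476.
13. M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Annals of Mathematics* 43 (1942), 223–243.
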